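# Inferring bifurcation diagrams of arbitrarily many chaotic systems by a single machine, with guaranteed accuracy

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that one reservoir computer with a label channel and a parameter channel can infer the bifurcation diagrams of any number $K$ of analytic systems, with possibly different dimensions up to $d$. The machine is trained by ridge regression on $m$ noisy sampled states per system. It is then run with weak noise of amplitude $s$ and compared with the target under the same noise. No hyperbolicity, structural stability or mixing rate is assumed. With bounded noise, and outside a small set of amplitudes, the machine creates no spurious attractor and misses no true one. With Laplace noise, it reproduces invariant densities and mean lifetimes with relative error $O(Ks^{-d-1}e^{-cm})$, at every parameter value and from every initial state of the reservoir. Hence $O(\log(K/s))$ sampled states per system suffice. We also show that order $\log(1/s)$ states are necessary, and that the exponent $d+1$ is optimal for guarantees based on the one-step error.

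## I. INTRODUCTION

Reservoir computing (RC) learns a dynamical system by fitting a linear readout to a fixed recurrent network. A parameter channel lets the machine infer states absent from the training data [1], and a label channel lets it store several systems [2,3]. Guo *et al.* [4] combined the two channels. In simulations and circuit experiments, their machine reconstructed the bifurcation diagrams of two systems of equal dimension. They left open the extension to more systems, the extension to unequal dimensions, and a quantitative account of the accuracy.

Later studies obtain bifurcations by combining readouts [5] or by designing the reservoir to suppress spurious bifurcations [6]. Their evidence on whole diagrams is numerical. Akashi *et al.* [7] train on noisy series and inject noise into the closed loop, a protocol that we adopt. They predict noise-induced bifurcations numerically and prove a one-step approximation result for memoryless reservoirs.

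The long-time guarantees known to us do not extend to a whole diagram. Those for deterministic machines assume structural stability [8,9], which fails at bifurcations. Those for noisy models have constants governed by the mixing rate [10,11]. When two attractors coexist, the mixing time is at least $e^{c/s}$, so such bounds require an exponentially small training error.

Our objective is a guarantee that holds across the whole parameter range and needs only an error polynomially small in $s$. It answers the three questions of Ref. [4] at any positive noise level. To our knowledge, it is the first such guarantee for a trained reservoir.

The proof builds on several existing ideas. We describe attractors by reachable sets, following Ruelle [12] and Lamb *et al.* [13]. For the statistics, we carry O'Cinneide's row-by-row perturbation argument for finite Markov chains [14,15] to continuous states. We remove the memory of the reservoir by an averaging device from Markov decision theory [16]. The training analysis uses small weights to reproduce polynomials [17] and Gram-matrix bounds for random least squares [18].

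Section II defines the scheme and Sec. III states the results. Section IV proves them, Sec. V gives lower bounds, and Sec. VI discusses the limitations.

## II. METHOD

The targets are maps $u\mapsto f_k(u,\beta)$, $k=1,\dots,K$, with bifurcation parameter $\beta\in[-1,1]$. System $k$ acts on a nonempty compact set $X_k\subset[-1,1]^{d_k}$, where $d_k\le d$. We write $|\cdot|$ for the maximum norm and make two assumptions.

**(H1)** For some $\delta\in(0,1]$ and $L\ge1$, each $f_k(\cdot,\beta)$ is $L$-Lipschitz on $X_k$, and $f_k(X_k,\beta)+[-\delta,\delta]^{d_k}\subset X_k$.

**(H2)** Each component of $f_k$ is holomorphic and bounded by $M\ge1$ on the closed polydisc of radius $\rho$ in $(u,\beta)$.

Assumption (H1) asks for a trapping region. A polynomial map satisfies (H2) for every $\rho$, with $M=M(\rho)$. This includes the Runge–Kutta maps that generate the Lorenz and Rössler data in Ref. [4].

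Each system is sampled at $m$ equally spaced values of $\beta$, including $\pm1$. At each value we record one series
$$u(t+1)=f_k(u(t),\beta)+\delta\,\zeta(t+1),\qquad u(0)\in X_k, \tag{1}$$
where the $\zeta(t)$ are independent and uniform on $(-1,1)^{d_k}$. After a washout of $\tau=m+2$ steps, we keep $T$ training pairs per series, or $S=KmT$ in total. The sampled states may be periodic or chaotic.

The machine has the architecture of Ref. [4], with $N$ nodes and leaking rate one:
$$r(t+1)=\tanh\big(Ar(t)+W_{\rm in}[u(t);\beta;l]\big),\qquad v(t)=W_{\rm out}\,[1;r(t);r(t)^2]. \tag{2}$$
Here the square is componentwise, and the label $l$ of system $k$ is the $k$th unit vector of $\mathbb R^K$. States are padded with zeros to dimension $d$, as suggested in Ref. [4], and the padded outputs are discarded. The entries of $W_{\rm in}$ are independent and uniform on $[-\xi,\xi]$, with $\xi=1/[2(d+2)\rho]$.

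The matrix $A$ is fixed independently of $W_{\rm in}$. Every row has absolute sum at most $1/\rho$. A fraction at least $q>0$ of the rows, called *weak*, have absolute sum at most $\rho^{-\tau}$. A rescaled sparse Erdős–Rényi network qualifies with high probability, because a fixed fraction of its rows are empty. So does any sufficiently weak dense network.

Let the columns of $V$ be the vectors $[1;r;r^2]$ at time $t+1$, and let those of $U$ be the targets $u(t+1)$. The readout is
$$W_{\rm out}=UV^{\top}(VV^{\top}+S\eta I)^{-1},\qquad \eta=N\rho^{-2\tau}. \tag{3}$$

In the application phase, $k$ and $\beta$ are fixed, and we abbreviate $f=f_k(\cdot,\beta)$ and $X=X_k$. The reservoir starts anywhere in $[-1,1]^N$ and reads one point $\hat u(0)\in X$ for $\tau$ steps. The loop is then closed in one of two ways.

- *Bounded noise:* $\hat u(t+1)=v(t+1)+s\zeta(t+1)$.
- *Laplace noise:* $\hat u(t+1)$ is drawn from the density $p(y|v)\propto e^{-\|y-v\|_1/s}$ on $X$, with $v=v(t+1)$.

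The ground truth $u(t)$ obeys the same rule with $f(u(t))$ in place of $v(t+1)$. The amplitude $s$ may be far smaller than the training amplitude $\delta$.

## III. MAIN RESULTS

A bifurcation diagram records which points are visited and how often. We define both notions for the noisy target.

An *$s$-chain* is a sequence $x_0,\dots,x_j$, $j\ge1$, with $|x_{i+1}-f(x_i)|<s$. Let $R_s(x)$ be the set of endpoints of $s$-chains from $x$. An *$s$-attractor* is a nonempty set $\mathcal A$ with $R_s(y)=\mathcal A$ for all $y\in\mathcal A$. The closures of these sets are the minimal invariant sets of the target under bounded noise [13].

Under Laplace noise the target has a unique stationary law $\pi_s$, its *climate*. For $0<\chi<1$, let
$$\mu_\chi=(1-\chi)\sum_{t\ge0}\chi^t\,{\rm law}(u(t)).$$
This is the normalized expected histogram of a run of geometric length with mean $1/(1-\chi)$. Let $t_E$ be the first time $t\ge0$ at which $u(t)\in E$. Hats denote the same quantities for the machine, started from the same initial law.

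**Theorem.** *There is a constant $C=C(d,\delta,L,q)$ with the following property. Assume (H1) and (H2) with $\rho>C$. Let $m\ge2$, $0<\gamma<1/2$, and*
$$N\ge K(Cm)^{2d+5}\log\frac{2K}{\gamma},\qquad T\ge N\rho^{2m}\log\frac{\rho}{\gamma},\qquad \varepsilon=KM\rho^2\Big(\frac C\rho\Big)^m. \tag{4}$$
*With probability at least $1-\gamma$ over $W_{\rm in}$ and the training noise, the following hold simultaneously for all $k$, all $\beta\in[-1,1]$ and all initial reservoir states.*

*(a) **One-step error.** For every input sequence in $[-1,1]^{d_k}$, once $\tau$ inputs have been read,*
$$|v(t+1)-f(u(t))|\le\varepsilon. \tag{5}$$

*(b) **Attractors.** Let $8\varepsilon\le\sigma\le\delta/3$ and $0<h\le\sigma$. There is an exceptional set of amplitudes, depending on $k$ and $\beta$, that occupies at most a fraction*
$$4\cdot6^d\,\varepsilon\,\sigma^{-d-1}h^{-d} \tag{6}$$
*of $[\sigma,2\sigma]$. For every other $s\in[\sigma,2\sigma]$, the limit set of a run with bounded noise is almost surely within Hausdorff distance $h$ of an $s$-attractor. A run started in an $s$-attractor retrieves that attractor.*

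*(c) **Climate.** Use Laplace noise with $s\le1$, and suppose that*
$$\Delta:=2(10d)^{d+1}\,\varepsilon\,s^{-d-1}\le1. \tag{7}$$
*Then:*

1. *For every $\chi$ and every initial law, $e^{-\Delta}\mu_\chi\le\hat\mu_\chi\le e^{\Delta}\mu_\chi$.*
2. *For every bounded Borel $\phi\ge0$, almost surely all limit points of the time average of $\phi(\hat u(t))$ lie between $e^{-\Delta}\pi_s(\phi)$ and $e^{\Delta}\pi_s(\phi)$.*
3. *For every Borel $E\subset X$ of positive volume, $e^{-\Delta}\le(1+\mathbb E\hat t_E)/(1+\mathbb E t_E)\le e^{\Delta}$.*

Part (c) has no exceptional parameters or amplitudes. It applies at bifurcation points, inside periodic windows, and where attractors coexist. Since the error is relative, it also covers rarely visited regions and exponentially long transients.

For fixed $M$ and $\rho\ge C^2$, a prescribed accuracy $\Delta$ requires only
$$m=O\big(\log[K/(s\Delta)]\big) \tag{8}$$
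sampled states per system. The reservoir size is then linear in $K$ up to logarithms, and the amount of data is polynomial in $K/(s\Delta)$. The same holds in part (b), with $s\Delta$ replaced by $h$ times the tolerated fraction of amplitudes.

Letting the noise vanish gives statements about the deterministic system.

**Corollary.** *Let $m\to\infty$ and $s=\varepsilon^{1/(d+2)}$, and consider machines satisfying the theorem.*

1. *At every $\beta$ where $\pi_s$ has a weak limit as $s\to0$, the long-run histogram of the machine converges to that limit.*
2. *Let $Y\subset X$ be compact with $f(Y)\subset{\rm int}\,Y$, and suppose that $f|_Y$ has a unique invariant probability measure. Then the long-run histogram conditioned on $Y$ converges to this measure.*

The first limit is Kolmogorov's notion of the physical measure [19]. The second statement recovers every asymptotically stable cycle, however small its statistical weight.

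## IV. MECHANISM ANALYSIS

Training controls the one-step error for all input histories. Parts (b) and (c) then follow from Eq. (5), with no further information about the machine.

### A. The one-step error

In this subsection $C$ may grow from line to line, and the lower bound on $\rho$ is fixed last. We treat one output coordinate at a time and put
$$H=C^m\sqrt K\,M\rho^2,\qquad b=H\rho^{-\tau}.$$

We use two elementary facts. First, a holomorphic function bounded by $B$ on the polydisc of radius $\rho\ge2$ differs from its Taylor polynomial of total degree $m-1$ by at most $2B\rho^{-m}$ on the unit polydisc. This is Cauchy's estimate on complex lines, and it holds in any number of variables. Second, the orthonormal Legendre polynomial $L_j$ satisfies $|L_j|\le\sqrt{2j+1}$ on $[-1,1]$, and its coefficients have absolute sum at most $5^j$.

**Step 1: an accurate readout of small norm exists.** Put $z=(u,\beta)$. Under label $k$, a weak node $i$ equals $\tanh[\xi(w_i\cdot z+c_{ik})]$ up to an error $\rho^{-\tau}$. The entries of $w_i$ and the $c_{ik}$ are independent and uniform on $[-1,1]$.

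Write $\tanh x=\sum_{j\ \rm odd}t_jx^j$, where $2^{-j}\le|t_j|\le1$. The argument is at most $1/(2\rho)$ in modulus, so truncation at degree $m+1$ costs at most another $\rho^{-\tau}$.

Let $f_{k,\nu}$ be the Taylor coefficients of $f_k$. For each multi-index $\nu$ of degree $|\nu|\le m-1$, choose $\kappa\in\{1,2\}$ so that $j=|\nu|+\kappa$ is odd. We seek weights $a_i$ on the $N_0\ge qN$ weak nodes such that, for all $k$,
$$\sum_i a_i\,w_i^\nu c_{ik}^\kappa=\frac{\nu!\,\kappa!}{j!\,t_j\,\xi^j}\,f_{k,\nu}. \tag{9}$$
We require all other moments in $(w,c_k)$ of degree at most $m+1$ to vanish. The moments shared by different labels are those with $\kappa=0$, and all of them vanish, so the requirements are consistent. By the multinomial theorem, the truncated output under label $k$ is then the Taylor polynomial of $f_k$ of degree $m-1$. Since $|f_{k,\nu}|\le M\rho^{-|\nu|}$, the right side of Eq. (9) is at most $C^mM\rho^2$ in modulus.

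Collect the Legendre products $L_\nu(w)$ and $L_\nu(w)L_\kappa(c_k)$, with $\kappa\ge1$ and total degree at most $m+1$, in a vector $\psi$. Its entries are orthonormal, there are $n_\psi\le K(m+2)^{d+2}$ of them, and $\|\psi\|_2^2\le B:=K(2m+3)^{2d+4}$. The requirements become $\sum_ia_i\psi_i=y$ with $\|y\|_2\le H$.

By the matrix Chernoff inequality [20], $\mathsf G=N_0^{-1}\sum_i\psi_i\psi_i^\top\ge I/2$ except with probability $n_\psi e^{-N_0/(8B)}$. This is at most $\gamma/3$ by Eq. (4). Take $a_i=\psi_i^\top\mathsf G^{-1}y/N_0$, and give zero weight to all other features. Then
$$\|a\|_2\le CH/\sqrt N,\qquad\|a\|_1\le CH.$$
The one-step error of this readout is at most $2\|a\|_1\rho^{-\tau}+2M\rho^{-m}\le Cb$.

**Step 2: ridge regression does as well on the data.** Let $\hat a$ be the trained row, let $\Sigma=VV^\top/S+\eta I$, and let $\mathsf n$ be the vector of training noises in this coordinate. The normal equations give
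$$\|\Sigma^{1/2}(\hat a-a)\|_2\le Cb+\sqrt\eta\,\|a\|_2+\|\Sigma^{-1/2}V\mathsf n\|_2/S.$$
The second term is at most $Cb$.

Each column of $V$ is determined before the corresponding noise, which is centered and bounded by one. The self-normalized inequality [21, Theorem 1] therefore bounds the square of the last term by
$$S^{-1}\big[2\log(3d/\gamma)+\log\det(\Sigma/\eta)\big],$$
except with probability $\gamma/(3d)$. All features lie in $[-1,1]$, so $\log\det(\Sigma/\eta)\le(2N+1)\log(1+1/\eta)$. By Eq. (4), the last term is at most $C\rho^{-m}\le Cb$.

Thus $v(t+1)-f_k(u(t),\beta)$ has root mean square at most $Cb$ over the training set. Also $\|\hat a-a\|_2\le Cb/\sqrt\eta$, which gives $\|\hat a\|_1\le CH$.

**Step 3: the data control all polynomials of the recent inputs.** Let $\mathbf u_t=(u(t-\tau+1),\dots,u(t))\in[-1,1]^D$, where $D=\tau d_k$. We claim that, except with probability $\gamma/3$, every series and every real polynomial $Q$ of degree at most $m-1$ satisfy
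$$\max_{[-1,1]^D}Q^2\le\frac{C^m}{T}\sum_tQ(\mathbf u_t)^2. \tag{10}$$

Condition on the past up to time $t-\tau$, and let $x_1,\dots,x_\tau$ be the noise-free iterates of $u(t-\tau)$. Consider the cube of half-side $\delta/(2L)$ about $(x_1,\dots,x_\tau)$. By (H1), every sequence in this cube can be produced by Eq. (1). The conditional density of $\mathbf u_t$ on the cube is therefore $(2\delta)^{-D}$, and the cube has probability $(2L)^{-D}\ge C^{-m}$.

Expand $Q$ in the Legendre basis of this cube. There are at most $2^{D+m}\le C^m$ basis elements, and each is bounded by $(20L/\delta)^m$ on the unit polydisc. Hence the supremum of $|Q|^2$ on that polydisc is at most $C^m\,\mathbb E[Q(\mathbf u_t)^2\mid\text{past}]$. The same supremum dominates the sum of the squared monomial coefficients, by Parseval's identity. So the conditional Gram matrix of the monomials is at least $C^{-m}I$.

Each series contains at least $T/\tau$ disjoint windows, and products of monomials lie in $[-1,1]$. Apply Azuma's inequality to each Gram entry along these windows, and take a union bound over entries and series. The empirical Gram matrices retain half of the lower bound, except with probability $KC^m\exp(-T/C^m)$. This is at most $\gamma/3$ by Eq. (4) when $\rho$ is large enough. Equation (10) follows by the Cauchy–Schwarz inequality.

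**Step 4: extension to unseen inputs and parameters.** Let $F(\mathbf u,\beta)$ be the trained output after the reservoir, started at zero, has read the window $\mathbf u$. Each update contracts differences of reservoir states by $1/\rho$. The actual output therefore differs from $F$ by at most $2\|\hat a\|_1\rho^{-\tau}\le Cb$.

For complex $(\mathbf u,\beta)$ in the polydisc of radius $\rho\ge4$, induction shows that every argument of $\tanh$ has modulus at most $1.6/\rho+1/2<1$, because $\tan1<1.6$. So $F-f_k$ is holomorphic there and bounded by $CH$. Its Taylor polynomial $Q$ of degree $m-1$ approximates it within $CH\rho^{-m}=C\rho^2b$ on the unit polydisc.

By Step 2, the root mean square of $Q$ along any one series is at most $C\sqrt{Km}\,\rho^2b$. Equation (10) then bounds $|Q|$ by $C^m\sqrt K\rho^2b$ on $[-1,1]^D$ at every sampled $\beta$. Lagrange interpolation at the $m$ equally spaced nodes extends this bound to all $\beta\in[-1,1]$, at the cost of a factor $2^m$. The total error is at most $KM\rho^2(C/\rho)^m$, which proves (a). ∎

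### B. The attractors

In this subsection and the next, $d$ denotes the dimension of the chosen system. The stated bounds only increase with $d$.

The idea is to enclose the run between reachable sets for two nearby amplitudes. These sets grow with the amplitude and have bounded volume, so they cannot grow quickly at many amplitudes.

Let $\mathcal G=X\cap(\sigma\mathbb Z)^d$, which has at most $(3/\sigma)^d$ points. For $s\in[\sigma,2\sigma]$ put $s_\pm=s\pm2\varepsilon$, so that $3\sigma/4\le s_-<s_+\le\delta$. Define
$$\Phi(s)=\sum_{g\in\mathcal G}{\rm vol}\,R_s(g),\qquad \mathcal D(s)=\Phi(s_+)-\Phi(s_-).$$
The function $\Phi$ is nondecreasing and at most $(6/\sigma)^d$. Hence $\int_\sigma^{2\sigma}\mathcal D\,ds\le4\varepsilon(6/\sigma)^d$. Call $s$ exceptional if $\mathcal D(s)\ge h^d$. Markov's inequality gives Eq. (6). Fix a nonexceptional $s$.

For $s'\in[s_-,s_+]$, the set $R_{s'}(x)$ is a union of open cubes of half-side $s'$. It therefore meets $\mathcal G$ and has volume greater than $\sigma^d$.

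It also contains an $s'$-attractor. To see this, choose $g\in\mathcal G\cap R_{s'}(x)$ with $R_{s'}(g)$ minimal under inclusion. For $y\in R_{s'}(g)$, take a grid point $g'\in R_{s'}(y)$. Then $R_{s'}(g')\subset R_{s'}(y)\subset R_{s'}(g)$, and minimality forces equality. Note also that distinct $s'$-attractors are disjoint.

Let $\Omega$ be the limit set of the run. Almost surely,
$$x\in\Omega\ \Longrightarrow\ R_{s_-}(x)\subset\Omega. \tag{11}$$
Indeed, let $O$ and $O'$ be rational open cubes such that $|y'-f(y)|<s-\varepsilon$ for all $y\in O\cap X$ and $y'\in O'$. By Eq. (5), each visit to $O$ is followed by a visit to $O'$ with conditional probability ${\rm vol}(O')/(2s)^d$, whatever the history. By the conditional Borel–Cantelli lemma, infinitely many visits to $O$ imply infinitely many visits to $O'$. There are countably many such pairs and $f$ is continuous, so Eq. (11) follows.

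Thus $\Omega$ contains an $s_-$-attractor $\mathcal A_-=R_{s_-}(g)$ with $g\in\mathcal G\cap\mathcal A_-$. This set is open, so the run enters it. By Eq. (5) the run is an $(s+\varepsilon)$-chain, so it then stays in $R_{s+\varepsilon}(g)$. The closure of that set lies in $R_{s_+}(g)$. Therefore
$$R_{s_-}(g)\subset\Omega\subset R_{s_+}(g). \tag{12}$$

The two outer sets differ in volume by less than $h^d\le\sigma^d$. Consequently $\mathcal A_-$ is the only $s_-$-attractor in $R_{s_+}(g)$. Now $R_s(g)$ contains an $s$-attractor $\mathcal A$, which in turn contains an $s_-$-attractor. The latter must be $\mathcal A_-$, so $g\in\mathcal A$ and $\mathcal A=R_s(g)$. Hence $\mathcal A$ also lies between the outer sets of Eq. (12).

For $x\in R_{s_+}(g)$, the cube of half-side $h$ about $x$ meets $R_{s_+}(g)$ in volume at least $h^d$. It must therefore meet $R_{s_-}(g)$. This shows that $\Omega$ and $\mathcal A$ are within Hausdorff distance $h$.

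Finally, suppose that the run starts in a given $s$-attractor $\mathcal A$. Choose $g\in\mathcal G$ in an $s_-$-attractor contained in $\mathcal A$. Then $\mathcal A=R_s(g)$, so $\Omega\subset R_{s_+}(g)$. The only $s_-$-attractor available to $\Omega$ is $R_{s_-}(g)$, and Eq. (12) holds with this $g$. This proves (b). ∎

### C. The climate

Put $\ell=2d/s$. Including the normalization, the Laplace density satisfies
$$|\log p(y|v)-\log p(y|v')|\le\ell\,|v-v'|. \tag{13}$$
We replace the target by the machine on one small cell at a time. Each replacement has a cost that does not depend on how long the excursions from the cell last.

**Lemma.** *Let $P$ and $P'$ be Markov kernels. Suppose that each of $P+P^2$ and $P'+P'^2$ is bounded below, uniformly in the starting point, by some nonzero measure. Suppose that $P$ and $P'$ coincide at starting points outside a set $\Gamma$, and that for $x,x'\in\Gamma$,*
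$$e^{-\theta}P(x,\cdot)\le P'(x,\cdot)\le e^{\theta}P(x,\cdot),\qquad P(x,\cdot)\le\Lambda P(x',\cdot),\qquad P'(x,\cdot)\le\Lambda P'(x',\cdot).$$
*Then their stationary laws satisfy $e^{-2(\Lambda+1)\theta}\pi\le\pi'\le e^{2(\Lambda+1)\theta}\pi$.*

*Proof.* The lower bounds are Doeblin conditions, so $\pi$ and $\pi'$ exist and are unique. If $\pi(\Gamma)=0$, then $\pi P'=\pi$ and $\pi'=\pi$. Otherwise the Doeblin condition implies that $\Gamma$ is reached from every point in bounded mean time.

Let $G(y,\cdot)$ be the expected occupation measure of a path from $y$, up to and including its first visit to $\Gamma$. It is the same for both kernels. The return kernels on $\Gamma$ are $Q=(PG)|_\Gamma$ and $Q'=(P'G)|_\Gamma$. They inherit all the displayed inequalities, so they have stationary laws $\omega$ and $\omega'$. Moreover, $Q(x,\cdot)\ge\omega Q/\Lambda=\omega/\Lambda$.

Let $a\in[0,1]$ be the largest number with $\omega'\ge a\omega$. The measure $\omega'-a\omega$ is nonnegative and has mass $1-a$. Therefore
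$$\omega'=\omega'Q'\ge e^{-\theta}\big[a\omega+(\omega'-a\omega)Q\big]\ge e^{-\theta}\Big[a+\frac{1-a}{\Lambda}\Big]\omega .$$
By maximality of $a$ and Bernoulli's inequality,
$$a\ge[1+\Lambda(e^\theta-1)]^{-1}\ge e^{-\Lambda\theta}.$$
By symmetry, also $\omega\ge e^{-\Lambda\theta}\omega'$.

The identity $G=I+G\mathbf 1_{\Gamma^c}P$, together with $(\omega PG)|_\Gamma=\omega$, shows that $\omega PG$ is $P$-invariant. It is therefore proportional to $\pi$. Likewise $\omega'P'G$ is proportional to $\pi'$. These two measures agree within factors $e^{\pm(\Lambda+1)\theta}$, and normalizing them at most doubles the exponent. ∎

Let $P(x,\cdot)=p(\cdot|f(x))$. Call a kernel $\bar P$ *admissible* if each $\bar P(x,\cdot)$ is a mixture of laws $p(\cdot|v)$ with $|v-f(x)|\le\varepsilon$. By Eq. (13), it agrees with $P$ within factors $e^{\pm\theta}$, where $\theta=\ell\varepsilon$. Equation (7) implies $\theta\le1/4$.

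Partition $[-1,1]^d$ into $n=\lceil4\ell\rceil^d$ cubes of side at most $1/(2\ell)$, and take their preimages under $f$ as cells. Any two values of $v$ used within a cell differ by at most $1/(2\ell)+2\varepsilon\le1/\ell$. Every admissible kernel thus satisfies the lemma's condition on each cell, with $\Lambda=e$.

Change $P$ into $\bar P$ one cell at a time. All intermediate kernels are admissible, and the accumulated exponent is
$$2(e+1)\,n\,\theta\le8(5\ell)^d\,\ell\varepsilon\le\Delta. \tag{14}$$
The inequalities in the lemma survive mixing with a common probability measure. Hence Eq. (14) also applies to the restarted kernels below.

*Proof of (c1).* Let $\nu$ be the initial law. Disintegrate the measure
$$(1-\chi)\sum_t\chi^t\,{\rm law}\big(\hat u(t),v(t+1)\big)$$
over its first marginal, which is $\hat\mu_\chi$. Average $p(\cdot|v)$ over the resulting conditional law of $v$. By Eq. (5), this defines an admissible kernel $\bar P$, and
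$$\hat\mu_\chi=(1-\chi)\nu+\chi\,\hat\mu_\chi\bar P .$$
So $\hat\mu_\chi$ is stationary for the kernel $(1-\chi)\nu+\chi\bar P$, even though $\hat u(t)$ is not a Markov chain. Likewise $\mu_\chi$ is stationary for $(1-\chi)\nu+\chi P$. The lemma and Eq. (14) give (c1).

*Proof of (c2).* Let $\mathcal F_t$ be the history up to time $t$, and put
$$Z_t=(1-\chi)\,\mathbb E\Big[\sum_{j\ge0}\chi^j\phi(\hat u(t+j))\,\Big|\,\mathcal F_t\Big].$$
Equation (5) holds for every history, so (c1) applies conditionally on $\mathcal F_t$. By Eq. (13), $P$ satisfies a Doeblin condition, so $\mu_\chi(\phi)\to\pi_s(\phi)$ as $\chi\to1$, uniformly in the starting point. Hence $Z_t$ lies between $e^{-\Delta}\pi_s(\phi)$ and $e^{\Delta}\pi_s(\phi)$, up to an error that vanishes uniformly as $\chi\to1$. Moreover,
$$(1-\chi)\big[\phi(\hat u(t))-Z_t\big]=\chi(Z_t-Z_{t+1})+\chi\big(Z_{t+1}-\mathbb E[Z_{t+1}|\mathcal F_t]\big).$$
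The first term on the right telescopes, and the second is a bounded martingale difference. The time average of each tends to zero almost surely. Letting $\chi\to1$ along a sequence gives (c2).

*Proof of (c3).* Let $\hat m=\sum_t\mathbb P(\hat u(t)\in\cdot\,,\ t\le\hat t_E)$. Each step enters $E$ with probability bounded below, so its total mass $1+\mathbb E\hat t_E$ is finite. Also $\hat m(E)=1$. Disintegration as above gives an admissible $\bar P$ with
$$\hat m=\hat m(E)\,\nu+\hat m|_{X\setminus E}\,\bar P.$$
Thus $\hat m$ is invariant for the kernel that equals $\nu$ on $E$ and $\bar P$ elsewhere. The stationary probability of $E$ for this kernel is $1/(1+\mathbb E\hat t_E)$. The same holds for the target, with $P$ in place of $\bar P$. All kernels of this form reach $\nu$ within two steps with probability bounded below. Apply the lemma to the cells with $E$ removed. ∎

Two extensions follow from this proof. First, applying Eq. (13) to two further steps extends (c1) to triples of consecutive states, with $\Delta+2\ell\varepsilon$ in place of $\Delta$. This covers the histogram of local maxima, which is the quantity usually plotted. Second, Gaussian noise of standard deviation $s$, conditioned on $X$, satisfies Eq. (13) for $v,v'\in[-2,2]^d$ with $\ell=6d/s^2$. Part (c) then holds with $\Delta=O(\varepsilon s^{-2d-2})$.

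*Proof of the corollary.* For $s=\varepsilon^{1/(d+2)}$ we have $\Delta=O(s)$, so the first statement follows from (c2).

For the second, (c2) reduces the claim to the convergence of $\pi_s(\cdot|Y)$. The probability of leaving $Y$ in one step tends to zero uniformly on $Y$. By stationarity, the flux into $Y$ equals the flux out of it, so both are $o(\pi_s(Y))$. Hence $\pi_s(\cdot|Y)$ is $P$-invariant up to a vanishing total variation error. Since $P(x,\cdot)$ concentrates at $f(x)$ uniformly on $Y$, every weak limit is $f$-invariant. Uniqueness completes the proof. ∎

## V. OPTIMALITY RESULTS

We first show that no method can improve the logarithmic dependence on $s$ and $\Delta$ in Eq. (8).

**Proposition 1.** *Fix any $m$ sampled values $\beta_j\in[-1,1]$ and any amount of data. There are two one-dimensional families satisfying (H1) and (H2), with $\delta=1/2$ and $L=M=1$, on which no method can have success probability above $1/2$ for both, unless*
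$$\Delta\ge s^{-1}(2\rho+2)^{-m}.$$
*Here success means estimating $\pi_s$ within factors $e^{\pm\Delta}$ for all $\beta$.*

*Proof.* Take $X=[-1,1]$ and $f^\pm(u,\beta)=\pm w(\beta)$, where
$$w(\beta)=\tfrac12(\rho+1)^{-m}\prod_j(\beta-\beta_j).$$
Then $|w|\le1/2$ for $|\beta|\le\rho$, and the two families generate identically distributed data. By Chebyshev's theorem on monic polynomials, $|w(\beta)|\ge(2\rho+2)^{-m}$ at some $\beta\in[-1,1]$. At that parameter the climates are $p(\cdot|\pm w)$, and their density ratio equals $e^{2|w|/s}$ on an interval. If $\Delta<|w|/s$, no estimate is within factors $e^{\pm\Delta}$ of both. ∎

Next we show that the passage from Eq. (5) to Eq. (7) has the right exponent. The proof of (c1)–(c3) used no regularity of $f$, so its natural setting is the class of Borel maps.

**Proposition 2.** *For every $d$ and all small $s$, there are Borel maps $f,\hat f$ of $[-1,1]^d$ with*
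$$\sup|f-\hat f|=O\big(s^{d+1}\log^d(1/s)\big)$$
*whose climates under Laplace noise differ by at least $0.1$ in total variation.*

*Proof.* Partition $[-1,1]^d$ into an even number $n$ of equal cubes. Choose their side to be of order $s\log(1/s)$ and at least $(8d+4)s\log(1/s)$. Then $n\le s^{-d}$ for small $s$. List the centers as $c_1,\dots,c_n$, and put $c_0=c_1$ and $c_{n+1}=c_n$.

On cube $i$, let $f=c_{i+1}$ where the first coordinate is at least that of $c_i$, and let $f=c_{i-1}$ elsewhere. Let $\hat f=f+(s/n)e_1$, where $e_1$ is the first unit vector. The difference $s/n$ has the stated order.

A Laplace draw about $c_i$ or $c_i+(s/n)e_1$ leaves cube $i$ with probability at most $ds^{2d+1}$. Up to this error per step, the index of the image point is a nearest-neighbor walk on $\{1,\dots,n\}$ that holds at the ends. It moves up with probability $1/2$ for $f$, and with probability $1-e^{-1/n}/2$ for $\hat f$.

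The first walk gives the upper half of the indices stationary mass $1/2$. The second has successive weight ratio $2e^{1/n}-1\ge e^{1/n}$, so it gives that half mass at least $1/(1+e^{-1/2})>0.62$.

For either walk, the monotone coupling coalesces by the time the copy started at $1$ reaches $n$. This takes mean time at most $n^2$. Summing the one-step errors over the coupling time changes each stationary law by at most $n^2ds^{2d+1}\le ds$. The two climates of the union of the upper cubes therefore differ by at least $0.12-o(1)$. ∎

Some noise is needed for any uniform guarantee based on Eq. (5). The maps $u\mapsto u$ and $u\mapsto(1-\varepsilon)u$ are $\varepsilon$-close on $[-1,1]$, yet their noise-free orbits from $u=1$ have limits $1$ and $0$.

## VI. DISCUSSION AND CONCLUSION

The theorem goes beyond earlier work in two respects. First, it extends the two-system demonstration of Ref. [4] to any number of systems of unequal dimensions, with explicit errors and almost sure retrieval. Second, its long-time guarantees need neither the structural stability of Refs. [8,9] nor the mixing constants of Refs. [10,11]. For a bistable target, combining Eq. (4) with a mixing-time bound would call for at least order $1/s$ sampled states. Order $\log(1/s)$ is enough, and it is optimal.

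Several limitations remain. The training theorem assumes full-state observation, dynamical noise in the data, leaking rate one and weak recurrence. The optimized spectral radius in Ref. [4] is only $10^{-5}$, but its leaking rate is below one, so our theorem does not certify that particular machine. Our constants are also far too large to predict practical reservoir sizes. Parts (b) and (c) do apply to any architecture for which Eq. (5) can be established.

The noise-free system is reached only through the corollary, which gives no rate. Proposition 2 uses discontinuous maps, so a fixed smooth target may admit a smaller exponent. We do not claim that the exponents in Eq. (6) are sharp.

In summary, a single ridge-trained reservoir, run with weak noise, reproduces the attractors and the climates of arbitrarily many analytic systems across their parameter ranges. Lowering the noise level, or adding systems, raises the number of sampled states needed per system only logarithmically.
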